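\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fA}{\mathfrak A}
\newcommand{\e}{\mathrm e}
\newcommand{\HH}{\mathrm H}
\newcommand{\Rt}{\widetilde R}
\newcommand{\VV}{(\mathrm V_k)}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[The filtration of the Sally module]{The filtration of the Sally module of\\ arbitrary primary ideals}
\author{Claude}
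\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a primary ideal of finite colength in a Cohen--Macaulay local ring $A$, with minimal reduction $Q$. Ozeki and Rossi described the integrally closed ideals whose first Hilbert coefficient exceeds the Elias--Valla bound by one. We remove the hypothesis on $I$ and treat, for every $k\ge1$, the equality
$\e_1(I)=\sum_{n=1}^k\ell_A((I^n+Q)/Q)+1$; their theorem belongs to the case $k=2$. The equality forces $I^{k+2}=QI^{k+1}$, and the depth and the Hilbert series of the associated graded ring are read off from one homogeneous ideal in a polynomial ring. We determine exactly which ideals occur. These results hold in every characteristic. If the excess is an arbitrary integer $s$, and $A$ contains a field in which $s!\neq0$, we prove the sharp bound $k+s$ for the reduction number.
\end{abstract}

\maketitle

\section{Introduction and notation}

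We work in a Cohen--Macaulay local ring $(A,\m)$ of dimension $d\ge1$ with infinite residue field $\kappa$. We fix an $\m$-primary ideal $I$ and a minimal reduction $Q=(a_1,\dots,a_d)$ of $I$, and write $r_Q(I)$ for the least $r$ with $I^{r+1}=QI^r$. The Hilbert series and the Hilbert coefficients of $I$ are
\[
HS_I(z)=\sum_{n\ge0}\ell_A(I^n/I^{n+1})z^n=\frac{h_I(z)}{(1-z)^d},
\qquad \e_i(I)=\frac{h_I^{(i)}(1)}{i!}\quad(i\ge0).
\]
Put
\[
R=A[It],\qquad T=A[Qt],\qquad G=\bigoplus_{n\ge0}I^n/I^{n+1},\qquad \p=\m T,\qquad \Lambda=A/Q .
\]
If $X_i$ denotes the class of $a_it$, then $T/QT=\Lambda[X]=\Lambda[X_1,\dots,X_d]$ and $B=T/\p=\kappa[X_1,\dots,X_d]$ are polynomial rings. For a graded module $M$ we write $HS_M(z)$ for its Hilbert series, and $M(\alpha)_n=M_{\alpha+n}$. A power of an ideal with exponent $\le0$ means the unit ideal.

The graded $T$-modules
\[
C^{(k)}=\bigoplus_{n\ge k}I^{n+1}/Q^{n-k+1}I^k\qquad(k\ge1)
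\]
were introduced by Vaz Pinto \cite{VP}, and $C^{(1)}$ is the Sally module of Vasconcelos \cite{V}. They are related to the integers
\[
\lambda_n=\ell_A\bigl((I^n+Q)/Q\bigr),\qquad
s_k=\e_1(I)-\sum_{n=1}^k\lambda_n .
\]
Here $\lambda_1=\e_0(I)-\ell_A(A/I)$ and $\lambda_2=\ell_A(I^2/Q\cap I^2)$. The inequality $s_1\ge0$ is due to Northcott \cite{N}, the inequality $s_2\ge0$ to Elias--Valla \cite{EV} and Guerrieri--Rossi \cite{GR}, and $s_k\ge0$ for all $k$ to Huckaba--Marley \cite[Theorem 4.7]{HM}. If some $s_k$ vanishes, then $G$ is Cohen--Macaulay.

The next value is much more delicate. Goto, Nishida and Ozeki \cite{GNO} proved that $s_1=1$ if and only if $C^{(1)}$ is isomorphic to a nonzero ideal of $B$ generated by linear forms. If $I$ is integrally closed, then $Q\cap I^2=QI$ by \cite{H,I}. For such ideals Ozeki and Rossi \cite[Theorem 1.2]{OR} proved that the equality
\begin{equation}\label{OReq}
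\e_1(I)=\e_0(I)-\ell_A(A/I)+\ell_A(I^2/QI)+1,
\end{equation}
that is $s_2=1$, holds if and only if $C^{(2)}\cong(X_1,\dots,X_c)B(-1)$ for some $1\le c\le d$, in suitable coordinates. They also obtained $I^4=QI^3$, $\depth G\ge d-c$, and the Hilbert series. An analogue for the normal filtration is in \cite{MOR}, and an instance of $s_3=1$ for stretched ideals is treated in \cite[Section 4]{O}.

We settle the case $s_k=1$ for every $k$ and every $\m$-primary ideal. The module $C^{(k)}$ is suited to this problem under the condition
\begin{equation}\tag{$\mathrm V_k$}
Q\cap I^n=QI^{n-1}\quad\text{for }1\le n\le k .
\end{equation}
To avoid assuming it, we use the following substitute.

\begin{defn}\label{defN}
Fix $k\ge1$. Let $J_j=(I^j+Q)/Q$ for $1\le j\le k$ and $J_j=(0)$ for $j>k$. For $j\geq 1$ consider the graded ideal
\[
\ini_j(R)=\bigoplus_{m\ge0}\frac{(I^{j+m}\cap Q^m)+Q^{m+1}}{Q^{m+1}}\ \subseteq\ \Lambda[X],
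\]
which contains $J_j[X]$. We set
\[
N_{[j]}=\ini_j(R)/J_j[X]\qquad\text{and}\qquad N=\bigoplus_{j\ge1}N_{[j]}(1-j).
\]
\end{defn}

Under $\VV$, the module $N$ is the associated graded module of a finite filtration of $C^{(k)}$ (Proposition \ref{CandN}). Our main theorem makes no assumption on $I$ or on the characteristic of $A$.

\begin{thm}\label{main}
For each $k\ge1$ the following are equivalent.
\begin{itemize}
\item[(1)] $\e_1(I)=\sum_{n=1}^k\ell_A((I^n+Q)/Q)+1$.
\item[(2)] $\m N=(0)$ and $\rank_BN=1$.
\item[(3)] $N$ is generated in degrees $1,\dots,k$, and $N\cong\fa(-q)$ as graded $T$-modules, where $q\ge0$ and $\fa$ is either $B$ or a graded ideal of height at least two.
\end{itemize}
If they hold, then $I^{k+2}=QI^{k+1}$, and we have the following.
\begin{itemize}
\item[(i)] The number of minimal generators of $N$ of degree $n$ is equal to $\ell_A((Q\cap I^{n+1})/QI^n)$ for $1\le n<k$, and to $\ell_A(I^{k+1}/QI^k)$ for $n=k$.
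\item[(ii)] $\depth G\ge d-1$ if $\fa=B$, and $\depth G=\depth B/\fa$ otherwise.
\item[(iii)] For $i\le d-2$ there is an exact sequence of graded $T$-modules
\[
0\to \HH^{i-1}_{T_+}(B/\fa)(-q-1)\to \HH^i_{T_+}(G)\to \HH^i_{T_+}(B/\fa)(-q)\to0 .
\]
\item[(iv)] $\e_2(I)=q+\sum_{n=1}^k(n-1)\lambda_n$, and
\[
HS_I(z)=\frac{\e_0(I)-(1-z)\bigl(z^q+\sum_{n=1}^k\lambda_nz^{n-1}\bigr)}{(1-z)^d}
+z^q(1-z)HS_{B/\fa}(z).
\]
\item[(v)] If $\fa\ne B$, then $q<k$ and $I^{q+1}$ is not integrally closed.
\item[(vi)] If $\VV$ holds, then $C^{(k)}\cong\fa(-q)$, and $\fa$ is minimally generated by $\ell_A(I^{k+1}/QI^k)$ forms of degree $k-q$.
\end{itemize}
Conversely, for all $\kappa$, $d$ and $k$, every module described in {\rm(3)} is the module $N$ of some triple $(A,I,Q)$.
\end{thm}

For $k=2$ this shows exactly what integral closedness contributes in \cite{OR}. The equality $I^4=QI^3$ holds without it. If only $Q\cap I^2=QI$ is assumed, then the modules $C^{(2)}$ that occur under \eqref{OReq} are precisely the nonzero ideals generated by quadrics. Integral closedness forces these quadrics to have a common factor (Corollary \ref{ktwo}).

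Our second theorem concerns an arbitrary value of $s_k$.

\begin{thm}\label{all}
Suppose that $A$ contains a field. Let $k\ge1$ and $s=s_k$.
\begin{itemize}
\item[(1)] We have $x^sI^{k+1}\subseteq QI^{k+s}$ for all $x\in I$. If $\kappa$ has characteristic zero or characteristic greater than $s$, then
\[
r_Q(I)\le k+s .
\]
\item[(2)] Suppose that $A$ is complete and that $\VV$ holds, and identify $B$ with $\kappa[a_1t,\dots,a_dt]\subseteq T$ by means of a coefficient field. Then $C^{(k)}$ is isomorphic to a graded $B$-submodule of rank $s$ of $B^s$. If $I$ is integrally closed, $B^s$ can be replaced by $B(-1)^s$.
\end{itemize}
\end{thm}

The bound in (1) is attained by a maximal ideal for all $d$, $k$ and $s$ (Example \ref{sharp}). For an integrally closed ideal and $k=2$ it reads
\[
r_Q(I)\le \e_1(I)-\e_0(I)+\ell_A(A/I)-\ell_A(I^2/QI)+2 ,
\]
which extends the equality $I^4=QI^3$ of \cite{OR} to every value of $\e_1(I)$.

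For $k=1$ the bound is the one proved by Rossi \cite{R} for $d\le2$. Kumashiro \cite[Theorem 3.4 and Proposition 2.8]{K} recently proved it in all dimensions, under the same restriction on the characteristic, together with the embedding $C^{(1)}\subseteq B^{s_1}$. Our proof of Theorem \ref{all} applies his Cayley--Hamilton argument to a module of rank $s_k$ instead of $s_1$. If $I\neq Q$ and $k$ is the largest integer with $I^k\not\subseteq Q$, our bound is smaller than Rossi's by $\sum_{n=2}^k(\lambda_n-1)\ge\binom{k-1}{2}$.

For $s_k\le1$ the inequality $r_Q(I)\le k+s_k$ holds in every Cohen--Macaulay local ring, by Corollary \ref{zero} and Theorem \ref{main}. For $s_k\ge2$ we do not settle it in mixed characteristic or in characteristic $p\le s_k$.

Section 2 contains the basic properties of $N$. Theorems \ref{main} and \ref{all} are proved in Sections 3 and 4, apart from the converse in Theorem \ref{main}. Section 5 spells out the case $k=2$ and draws two conclusions about the depth of $G$. Section 6 gives the constructions which prove the converse and show that the results are sharp.

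\section{Preliminary Steps}

From now on $k\ge1$ is fixed. Nothing is assumed about $s_k$ in this section.

Let $K=\bigoplus_{n\ge0}K_nt^n$ be a graded $T$-submodule of $A[t]$ containing $T$. As in Definition \ref{defN}, put
\[
\ini_j(K)=\bigoplus_{m\ge0}\frac{(K_{j+m}\cap Q^m)+Q^{m+1}}{Q^{m+1}}\subseteq\Lambda[X]\qquad(j\ge1).
\]
These ideals come from the chain of $T$-modules $T_{[j]}=\bigoplus_{n\ge0}Q^{n-j}t^n$ $(j\ge0)$, which is also used in \cite[Section 2]{K}. We have $T_{[0]}=T$, and $T_{[j]}$ agrees with $A[t]$ in degrees $\le j$.

\begin{lem}\label{chain}
Let $T\subseteq K\subseteq K'\subseteq A[t]$ be graded $T$-modules. The images of the modules $K'\cap T_{[j]}$ in $K'/K$ form an increasing chain which starts at $(0)$ and has union $K'/K$. Its $j$-th factor is
\[
\bigl(\ini_j(K')/\ini_j(K)\bigr)(-j).
\]
In particular, $K=K'$ if $\ini_j(K)=\ini_j(K')$ for all $j\geq 1$.
\end{lem}

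\begin{proof}
We have $T_{[j]}/T_{[j-1]}\cong\Lambda[X](-j)$, and the image of $K\cap T_{[j]}$ in this module is $\ini_j(K)(-j)$; likewise for $K'$. By the modular law, the $j$-th factor of the chain is
$(K'\cap T_{[j]})/\bigl((K'\cap T_{[j-1]})+(K\cap T_{[j]})\bigr)$, which is the stated module.
\end{proof}

Note that $\ini_j(T)=(0)$ and $\ini_j(A[t])=\Lambda[X]$. We put
\[
V_j=(\Lambda/J_j)[X].
\]
A composition series of $\Lambda/J_j$ gives a finite filtration of $V_j$ whose factors are all isomorphic to $B$. In the same way $J_j[X]$ has a filtration with $\ell_A(J_j)$ factors $B$.

\begin{prop}\label{basic}
The $T$-module $N$ is finitely generated, and:
\begin{itemize}
\item[(1)] $\Ass_TN\subseteq\{\p\}$.
\item[(2)] $\displaystyle HS_I(z)=\frac{\e_0(I)-(1-z)\sum_{n=1}^k\lambda_nz^{n-1}}{(1-z)^d}-(1-z)HS_N(z)$.
\item[(3)] $s_k=\ell_{T_\p}(N_\p)$.
\end{itemize}
\end{prop}

\begin{proof}
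For $j>r_Q(I)$ we have $I^{j+m}\subseteq Q^{m+1}$, so $\ini_j(R)=(0)$. Thus $N$ is a finite direct sum of shifts of the modules $N_{[j]}\subseteq V_j$. This gives finite generation and (1).

Lemma \ref{chain} for $T\subseteq R$ gives
\[
\sum_{n\ge0}\ell_A(I^{n+1}/Q^{n+1})z^n=\frac{\sum_{j=1}^k\lambda_jz^{j-1}}{(1-z)^d}+HS_N(z).
\]
Subtracting this from $\sum_{n\ge0}\ell_A(A/Q^{n+1})z^n=\e_0(I)/(1-z)^{d+1}$ and multiplying by $1-z$, we get (2).

A graded prime filtration of $N$ shows that $(1-z)^dHS_N(z)$ is a polynomial whose value at $1$ is $\ell_{T_\p}(N_\p)$. So (3) follows by computing $h_I'(1)$ from (2).
\end{proof}

Let $E=\bigoplus_{n\geq 0} E_nt^n$ be the $T$-submodule of $R$ generated by the elements of degree at most $k$. Thus $E_n=I^n$ for $n\le k$ and $E_n=Q^{n-k}I^k$ for $n\ge k$, and
\begin{equation}\label{sandwich}
C^{(k)}=(R/E)(1),\qquad J_j[X]\subseteq\ini_j(E)\subseteq\ini_j(R).
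\end{equation}
The known extremal case is now immediate.

\begin{cor}[cf.\ \cite{HM}]\label{zero}
We have $s_k\ge0$. If $s_k=0$, then $I^{k+1}=QI^k$.
\end{cor}

\begin{proof}
By Proposition \ref{basic}, $s_k\geq 0$, and $s_k=0$ implies $N=(0)$. In that case $R=E$ by \eqref{sandwich} and Lemma \ref{chain}.
\end{proof}

For $k=2$, the next result contains \cite[Propositions 2.2 and 2.9]{OR}.

\begin{prop}\label{CandN}
Assume $\VV$. Then $C^{(k)}$ has a finite filtration with factors $N_{[j]}(1-j)$, $j\ge1$. Hence $C^{(k)}$ and $N$ have the same Hilbert series, $\Ass_TC^{(k)}\subseteq\{\p\}$, and $\ell_{T_\p}(C^{(k)}_\p)=s_k$. If only one $N_{[j]}$ is nonzero, then $C^{(k)}\cong N$.
\end{prop}

\begin{proof}
By $\VV$ and the definition of $E$, we have $Q\cap E_{j+1}=QE_j$ for all $j\ge0$. We show by induction on $m$ that $Q^m\cap E_{j+m}=Q^mE_j$ for all $j\ge0$. This is clear for $m=0$. Let $x\in Q^{m+1}\cap E_{j+m+1}$. By induction $x=f(a_1,\dots,a_d)$, where $f$ is a form of degree $m$ with coefficients in $E_{j+1}$. Since $x\in Q^{m+1}$ and $T/QT$ is a polynomial ring over $\Lambda$, these coefficients lie in $Q\cap E_{j+1}=QE_j$. Thus $x\in Q^{m+1}E_j$.

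It follows that $\ini_j(E)=((E_j+Q)/Q)[X]=J_j[X]$ for all $j\ge1$. Now apply Lemma \ref{chain} to $E\subseteq R$, and use Proposition \ref{basic}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof rests on an extension ring of $R$ which is obtained from $E$ by adding a single generator. It takes the place of the Ratliff--Rush filtration in \cite[Theorem 4.3]{OR}. No induction on the dimension is needed.

\begin{thm}\label{hull}
Suppose that $s_k=1$. Then exactly one $N_{[j]}$ is nonzero, and $N\cong\fa(-q)$, where $q\ge0$ and $\fa$ is either $B$ or a graded ideal of height at least two. Moreover there is an element $\eta=yt^{q+1}\in A[t]$ such that $\Rt=E+T\eta$ has the following properties.
\begin{itemize}
\item[(1)] $\Rt$ is a subring of $A[t]$ containing $R$, and $\Rt/R\cong(B/\fa)(-q-1)$ as graded $T$-modules.
\item[(2)] $\Rt/T$ has a finite filtration whose factors are $\lambda_j$ copies of $B(-j)$ for each $1\le j\le k$, and one further copy of $B(-q-1)$.
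\item[(3)] $\HH^i_{T_+}(A[t]/\Rt)=(0)$ for $i\le d-2$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition \ref{basic} there is exactly one index $h$ with $N_{[h]}\ne(0)$, and $N_{[h]}$ has length one at $\p$. The submodule $\m N_{[h]}$ vanishes at $\p$, so it is zero. Thus $N_{[h]}$ is a graded submodule of rank one of the free $B$-module $(0:_{\Lambda/J_h}\m)[X]\subseteq V_h$.

Divide a nonzero homogeneous element of $N_{[h]}$ by the greatest common divisor of its coordinates, and call the result $w_0$. As $B$ is factorial, $N_{[h]}=\fa_0w_0$ for a graded ideal $\fa_0$. Let $g$ be the greatest common divisor of the elements of $\fa_0$, and put $w=gw_0$ and $\fa=g^{-1}\fa_0$. Then
\[
N_{[h]}=\fa w\subseteq Bw\subseteq V_h ,
\]
and $\fa$ is $B$ or has height at least two. With $q=h+\deg w-1$ we get $N\cong\fa(-q)$.

Let $\fA$ be the inverse image of $\fa$ in $T$, and define
\[
\Rt=\{\xi\in A[t]\mid \fA^n\xi\subseteq R\text{ for some }n\}.
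\]
This is a graded subring of $A[t]$ containing $R$. Put $W=A[t]/R$ and $H=\Rt/R=\HH^0_{\fA}(W)$.

The modules $\HH^0_\fA(B)$ and $\HH^1_\fA(B)$ vanish; this is trivially so when $\fa=B$. Hence
\[
\HH^0_\fA(V_j)=\HH^1_\fA(V_j)=(0)\ \text{ for all }j,\qquad \HH^0_\fA(V_h/Bw)=(0),
\]
and therefore $\HH^0_\fA(V_h/\fa w)=Bw/\fa w$. Let $W_{[j]}$ be the image of $T_{[j]}$ in $W$. By Lemma \ref{chain},
\[
W_{[j]}/W_{[j-1]}\cong V_j(-j)\quad(j\ne h),\qquad
W_{[h]}/W_{[h-1]}\cong(V_h/\fa w)(-h).
\]
The factors with $j>h$ have no $\fA$-torsion, so $H\subseteq W_{[h]}$. The factors with $j<h$ show that $\HH^0_\fA(W_{[h-1]})=\HH^1_\fA(W_{[h-1]})=(0)$. Consequently the projection onto the $h$-th factor induces an isomorphism
\[
H\cong(Bw/\fa w)(-h)\cong(B/\fa)(-q-1).
\]
This proves (1) for the ring $\Rt$ just defined.

Since $\Rt\cap(T_{[j]}+R)=(\Rt\cap T_{[j]})+R$, the image of $H\cap W_{[j]}$ in $W_{[j]}/W_{[j-1]}$ is $(\ini_j(\Rt)/\ini_j(R))(-j)$. We have therefore shown that
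\begin{equation}\label{inRt}
\ini_j(\Rt)=J_j[X]\quad(j\ne h),\qquad \ini_h(\Rt)/J_h[X]=Bw .
\end{equation}
Choose $\eta=yt^{q+1}\in\Rt\cap T_{[h]}$ representing $w$. By \eqref{sandwich} and \eqref{inRt}, the modules $E+T\eta\subseteq\Rt$ have the same ideals $\ini_j$. So they are equal, by Lemma \ref{chain}.

Assertion (2) follows from \eqref{inRt} and Lemma \ref{chain} for $T\subseteq\Rt$. The same lemma for $\Rt\subseteq A[t]$ shows that $A[t]/\Rt$ is the union of a chain with factors $V_j(-j)$ for $j\ne h$, and $(V_h/Bw)(-h)$. All these have depth at least $d-1$. Since local cohomology commutes with direct limits, (3) follows.
\end{proof}

The next argument is the one-generator case of the determinant trick used in \cite{RV,R}.

\begin{thm}\label{red}
If $s_k=1$, then $I^{k+2}=QI^{k+1}$.
\end{thm}

\begin{proof}
Let $x\in It$ and $\xi\in I^{k+1}t^{k+1}$. By Theorem \ref{hull}, both $\xi$ and $x\eta$ lie in $E+T\eta$. So we may write
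\[
\xi=\varepsilon+b\eta,\qquad x\eta=\varepsilon'+c\eta,
\]
with homogeneous $\varepsilon,\varepsilon'\in E$ and $b\in T$ of the appropriate degrees, and $c\in T_1$. Then
\[
x\xi=x\varepsilon+b\varepsilon'+c(\xi-\varepsilon).
\]
The elements $\varepsilon$ and $b\varepsilon'$ of $E$ have degree greater than $k$, so they belong to the ideal $T_+R$ of $R$. So does $c(\xi-\varepsilon)$. Hence $x\xi\in[T_+R]_{k+2}=QI^{k+1}t^{k+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The implication $(3)\Rightarrow(2)$ is clear, and $(2)\Rightarrow(1)$ follows from Proposition \ref{basic}~(3). The converse at the end of the theorem is proved in Section 6. The pair $(\fa,q)$ in (3) is determined by $N$, through the natural map from $N$ to its double $B$-dual $B(-q)$.

Assume (1), and take $\fa$, $q$, $\eta=yt^{q+1}$ and $\Rt$ as in Theorem \ref{hull}. Theorem \ref{red} gives $I^{k+2}=QI^{k+1}$.

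\smallskip
\emph{Proof of {\rm(3)}, {\rm(i)} and {\rm(vi)}.}
Let $\beta_n$ be the number of minimal generators of $N$ of degree $n$. By Theorem \ref{hull}~(2), the sequence $a_1t,\dots,a_dt$ has no Koszul homology of positive index on $\Rt/T$, and $Z=\Rt/(T+T_+\Rt)$ has Hilbert series $z^{q+1}+\sum_{j=1}^k\lambda_jz^j$. If $\fa=B$, then $\Rt=R$ and $Z=\bigoplus_{n\ge1}I^n/QI^{n-1}$. If $\fa\ne B$, the Koszul homology sequence of
\[
0\to R/T\to\Rt/T\to(B/\fa)(-q-1)\to0
\]
ends with
\[
0\to(\fa/B_+\fa)(-q-1)\to\bigoplus_{n\ge1}I^n/QI^{n-1}\to Z\to\kappa(-q-1)\to0 .
\]
In both cases
\[
\ell_A(I^{n+1}/QI^n)=\ell_A(J_{n+1})+\beta_n\qquad(n\ge0).
\]
This gives (i) and $\beta_0=0$. Since $I^{k+2}=QI^{k+1}$, it also gives $\beta_n=0$ for $n>k$, which completes the proof of (3). Assertion (vi) follows from (i) and Proposition \ref{CandN}.

\smallskip
\emph{Proof of {\rm(ii)} and {\rm(iii)}.}
Let $W=A[t]/R=\bigoplus_{n\geq1}A/I^n$ and $H=\Rt/R=\HH^0_\fA(W)$ as before. Following Puthenpurakal \cite{P}, we use the exact sequence of graded $T$-modules
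\[
0\to G(-1)\to W\overset{u}{\longrightarrow}W(-1)\to0,
\]
where $u$ is given by the surjections $A/I^n\to A/I^{n-1}$. As $u$ is $T$-linear, it maps $H$ into $H(-1)$. But $H$ is generated in degree $q+1$ and $H_q=(0)$, so $u(H)=(0)$.

For $i\le d-2$ the map $\HH^i_{T_+}(H)\to\HH^i_{T_+}(W)$ is bijective, by Theorem \ref{hull}~(3). Hence $u$ induces the zero map on $\HH^i_{T_+}(W)$ for these $i$. Since $H\cong(B/\fa)(-q-1)$, the long exact cohomology sequence breaks up into the sequences in (iii). The ideal $T_+G$ is primary to the graded maximal ideal of $G$, and $\depth B/\fa\le d-2$ when $\fa\ne B$. So (ii) follows from (iii).

\smallskip
\emph{Proof of {\rm(iv)}.}
Substitute $HS_N(z)=z^q\bigl((1-z)^{-d}-HS_{B/\fa}(z)\bigr)$ in Proposition \ref{basic}~(2). The polynomial $(1-z)^{d+1}HS_{B/\fa}(z)$ is divisible by $(1-z)^3$, so it does not contribute to $\e_2(I)$. Thus $\e_2(I)$ is the derivative of $z^q+\sum_{n=1}^k\lambda_nz^{n-1}$ at $z=1$.

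\smallskip
\emph{Proof of {\rm(v)}.}
Let $\fa\ne B$. Its minimal generators have degrees between $1$ and $k-q$, so $q<k$. The ring $\Rt$ is a finite $R$-module, so $y$ is integral over $I^{q+1}$. Finally $y\notin I^{q+1}$, because $\Rt\ne R$.
\end{proof}

\section{Proof of Theorem \ref{all}}

The statement is unaffected by completion, so in this section $A$ is complete and $\kappa\subseteq A$ is a coefficient field. Then $A$ is a free module of rank $e=\e_0(I)$ over the power series ring $P=\kappa[[a_1,\dots,a_d]]$. Let $\n$ be the maximal ideal of $P$, so that $Q=\n A$. We identify $B$ with $\kappa[a_1t,\dots,a_dt]$.

Choose integers $0\le n_i\le k$ and elements $x_i\in I^{n_i}$ $(1\le i\le e)$ such that the classes of the $x_i$ form a $\kappa$-basis of $\Lambda$, and those with $n_i\ge j$ form a basis of $J_j$ for each $j\geq1$. Then $x_1,\dots,x_e$ is a $P$-basis of $A$. Put
\[
K_n=\bigoplus_{i=1}^e\n^{n-n_i}x_i,\qquad K=\bigoplus_{n\ge0}K_nt^n,\qquad
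L=\bigoplus_{i=1}^e\ \bigoplus_{l>n_i}B\,x_it^l .
\]
The $K_n$ need not be ideals of $A$, but $K$ is a $B$-module with $T\subseteq K\subseteq E$. The elements of $L$ of degree $n$ are the sums $\sum_if_i(a)x_it^n$ in which $f_i$ is a polynomial of degree less than $n-n_i$. Hence $A[t]=K\oplus L$, and
\[
R=K\oplus D\quad\text{as graded $B$-modules, where } D=R\cap L .
\]

\begin{lem}\label{rankD}
The $B$-module $D$ is finitely generated and torsion-free of rank $s=s_k$. If $\VV$ holds, then $D(1)\cong C^{(k)}$.
\end{lem}

\begin{proof}
The module $D$ is torsion-free because $L$ is free. It is a quotient of $R/T$, which is finite over $B$ by Lemma \ref{chain}. We have
\[
\sum_{n\ge0}\dim_\kappa(A/K_{n+1})z^n=\frac{\sum_iz^{n_i}}{(1-z)^{d+1}}
=\frac{e-(1-z)\sum_{j=1}^k\lambda_jz^{j-1}}{(1-z)^{d+1}} .
\]
Comparison with Proposition \ref{basic}~(2) shows that $D(1)\cong(R/K)(1)$ has the same Hilbert series as $N$. Hence its rank is $s$. Under $\VV$, the surjection $(R/K)(1)\to(R/E)(1)=C^{(k)}$ is bijective, since both sides have the same Hilbert series by Proposition \ref{CandN}.
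\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
By Corollary \ref{zero} we may assume that $s\ge1$.

(1) We follow the method of \cite[Section 3]{K}. Let $\pi\colon R\to D$ be the projection along $K$. For $x\in I$ define a $B$-linear map $\varphi\colon D\to D$ of degree one by $\varphi(\xi)=\pi(xt\cdot\xi)$. Let $Z^s+b_1Z^{s-1}+\dots+b_s$ be its characteristic polynomial over the field of fractions of $B$.

Since $D$ is finitely generated, $\varphi$ is integral over $B$, and so are its eigenvalues. As $B$ is normal, each $b_i$ lies in $B$. Computing with a basis made of homogeneous elements of $D$, we see that $b_i$ is homogeneous of degree $i$. The Cayley--Hamilton identity holds on $D$, because $D$ is torsion-free. Thus $\varphi^s(D)\subseteq B_+D\subseteq T_+R$.

The homogeneous elements of $K\subseteq E$ of degree greater than $k$ lie in the ideal $T_+R$. Hence every $\xi\in I^{k+1}t^{k+1}$ satisfies
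\[
(xt)^i\xi\equiv\varphi^i(\pi(\xi))\pmod{T_+R}\qquad(i\ge0),
\]
by induction on $i$. Taking $i=s$ we obtain $x^sI^{k+1}\subseteq QI^{k+s}$. For $y_1,\dots,y_s\in I$ we have
\[
s!\,y_1\cdots y_s=\sum_{\Gamma\subseteq\{1,\dots,s\}}(-1)^{s-|\Gamma|}\Bigl(\sum_{i\in\Gamma}y_i\Bigr)^s .
\]
So $I^{k+s+1}=QI^{k+s}$ when $s!$ is a unit.

(2) The module $D$ has rank $s$ and lies in the free module $L$. So the projection onto a suitable set of $s$ coordinates is injective on $D$. All basis elements of $L$ have degree at least one. Multiplying the chosen coordinates by powers of $X_1$, we get a graded embedding $D\to B(-1)^s$. By Lemma \ref{rankD}, $C^{(k)}$ embeds in $B^s$.

Let $I$ be integrally closed. Then $Q^n\cap I^{n+1}=Q^nI$ for all $n\geq 0$, by the theorem of Huneke and Itoh \cite{H,I}; see \cite[Remark 4.2]{OR}. Let $L'$ be the summand of $L$ spanned by the basis elements of degree one, namely the $x_it$ with $n_i=0$. An element of $D\cap L'$ of degree $n+1$ has the form $vt^{n+1}$, where $v=\sum_{n_i=0}f_i(a)x_i$ and the $f_i$ are forms of degree $n$ over $\kappa$. Since $v\in Q^n\cap I^{n+1}=Q^nI$, the class of $v$ in $Q^n/Q^{n+1}$ lies in $J_1[X]$. This forces all $f_i$ to vanish. Hence $D$ embeds in $L/L'$, whose basis elements have degree at least two. The previous argument now embeds $D$ in $B(-2)^s$, and so $C^{(k)}$ in $B(-1)^s$.
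\end{proof}

\section{Consequences}

We first write out Theorem \ref{main} for $k=2$.

\begin{cor}\label{ktwo}
Let $I$ be an $\m$-primary ideal with
\[
\e_1(I)=\e_0(I)-\ell_A(A/I)+\ell_A(I^2/Q\cap I^2)+1 ,
\]
and define $N$ with $k=2$. Then $I^4=QI^3$, and exactly one of the following holds.
\begin{itemize}
\item[(a)] $N\cong B(-1)$ or $N\cong B(-2)$, and $\depth G\ge d-1$.
\item[(b)] $N\cong(X_1,\dots,X_c)B(-1)$ in suitable coordinates, with $2\le c\le d$. Here $\depth G=d-c$, and $I^2$ is not integrally closed.
\item[(c)] $N\cong\fa$, where $\fa$ has height at least two and is generated by forms of degrees one and two. Here $\depth G=\depth B/\fa$, and $I$ is not integrally closed.
\end{itemize}
Case {\rm(c)} occurs if and only if $\e_2(I)=\ell_A(I^2/Q\cap I^2)$. If $Q\cap I^2=QI$, then $N\cong C^{(2)}$, and this module is isomorphic to an ideal minimally generated by $\ell_A(I^3/QI^2)$ quadrics.
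\end{cor}

\begin{proof}
In Theorem \ref{main}~(3), either $\fa=B$ and $q\in\{1,2\}$, or $\fa\ne B$ and $q\in\{0,1\}$. This gives the three cases. The other assertions follow from (ii), (iv), (v) and (vi), and from $\fa(-q)\cong X_1^q\fa$.
\end{proof}

If $I$ is integrally closed, then $Q\cap I^2=QI$ excludes $B(-1)$, and (c) cannot occur. Since $B(-2)\cong X_1B(-1)$, we recover the structure theorem of \cite{OR}. Theorem \ref{main}~(iv) then gives the Hilbert series found there.

The next result may be compared with the theorem of \cite{MOR} on the normal filtration. It needs only the first $k$ powers of $I$ to be integrally closed.

\begin{cor}
If $s_k=1$ and $I,I^2,\dots,I^k$ are integrally closed, then $\depth G\ge d-1$.
\end{cor}

\begin{proof}
We have $\fa=B$ by Theorem \ref{main}~(v). Now apply (ii).
\end{proof}

The estimate $\depth G\ge d-c$ of \cite{OR} can fail if $I$ is not integrally closed or if $k>2$; see Example \ref{depthex}. A bound for $d-\depth G$ that does not depend on $d$ still exists.

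\begin{cor}\label{still}
There is a function $f(c,k)$, independent of $A$ and $d$, with the following property. If $s_k=1$ and
\[
c=\ell_A(I^{k+1}/QI^k)+\sum_{n=2}^k\ell_A\bigl((Q\cap I^n)/QI^{n-1}\bigr),
\]
then $\depth G\ge d-f(c,k)$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, either $\depth G\ge d-1$, or $d-\depth G=\pd_BB/\fa$ for an ideal $\fa$ generated by $c$ forms of degree at most $k$. Ananyan and Hochster \cite{AH} proved that the projective dimension of such an ideal is bounded in terms of $c$ and $k$, independently of the field and of the number of variables.
\end{proof}

\section{Examples}

We begin with the construction which completes the proof of Theorem \ref{main}. It adapts the rings of \cite[Section 5]{OR}. For $q=0$ it is the ring of \cite[Theorem 4.1]{K}, where a prescribed module is realized inside the Sally module up to a free summand. Passing to $N$ removes that summand.

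\begin{thm}\label{real}
Let $\kappa$ be an infinite field, $B=\kappa[X_1,\dots,X_d]$ and $0\le q<k$. Let $U\subseteq B^s$ be a graded submodule generated in degrees $1,\dots,k-q$. Then there are a $d$-dimensional Cohen--Macaulay local ring $(A,\m)$ with residue field $\kappa$, an $\m$-primary ideal $I$ and a minimal reduction $Q$ such that:
\begin{itemize}
\item[(1)] $N\cong U(-q)$ as graded $T$-modules;
\item[(2)] $I=\m$ if $q\ge1$;
\item[(3)] if $U$ is generated in degree $k-q$, then $\VV$ holds and $C^{(k)}\cong U(-q)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $P=\kappa[[a_1,\dots,a_d]]$, with maximal ideal $\n$, and let $Y=P^s$. We view $B^s$ inside $Y$ by $X_i\mapsto a_i$. Choose homogeneous generators $f_i$ of $U$, of degrees $1\le d_i\le k-q$, and put $n_i=d_i+q$. We allow $f_i=0$, with any assigned degree in this range. If $q\ge1$, append to the list of the $f_i$ the $s$ unit vectors of $Y$, each with $n_i=q-1$.

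Consider the $P$-algebra
\[
A'=P\oplus Y\oplus\bigoplus_i\bigoplus_{l=1}^{n_i+1}Pv_i^l
\]
in which $Y^2=(0)$, $v_iY=(0)$, $v_iv_j=0$ for $i\ne j$, and $v_i^{n_i+2}=0$. The elements $v_i^{n_i+1}-f_i$ are killed by $Y$ and by all $v_j$, so their $P$-span is an ideal. The quotient by this ideal is
\[
A=P\oplus Y\oplus\bigoplus_i\bigoplus_{l=1}^{n_i}Pv_i^l,\qquad\text{with }v_i^{n_i+1}=f_i .
\]
This local ring is finite and free over $P$, so it is Cohen--Macaulay of dimension $d$. Let $Q=\n A$, and let $I$ be generated by $Q$ and all the $v_i$. The $v_i$ are nilpotent, so $Q$ is a reduction of $I$. If $q\ge1$, then $Y\subseteq I$, and (2) holds.

For $l\ge1$, the $l$-th power of the ideal generated by the $v_i$ is the $P$-span of the $v_i^{l'}$ with $l'\ge l$. It follows that
\begin{equation}\label{powers}
I^n=\n^n\oplus\bigl(\n^{n-q}Y+U_{n-q-1}\bigr)\oplus\bigoplus_i\bigoplus_{l=1}^{n_i}\n^{n-l}v_i^l .
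\end{equation}
Indeed, $Q^n$ and the appended vectors contribute $\n^{n-q}Y$ to the middle summand. A generator $f_i$ of $U$ contributes $\n^{n-n_i-1}f_i$. This lies in $\n^{n-q}Y$ if $n\le n_i$, and it agrees with $B_{n-q-1-d_i}f_i$ modulo $\n^{n-q}Y$ if $n>n_i$.

By \eqref{powers}, $\ini_j(R)$ is the direct sum of the modules $Bv_i^l$ with $j\le l\le n_i$ and of a submodule of $(Y/\n Y)[X]=B^s$. That submodule is $B^s$ for $j\le q$, it is $U$ for $j=q+1$, and it is zero for $j>q+1$. Since $n_i\le k$, $q<k$ and $U_0=(0)$, the part of $\ini_j(R)$ of degree zero equals $J_j$ for every $j$, including $j>k$. Hence $N_{[q+1]}\cong U$ and the other $N_{[j]}$ vanish. This proves (1).

If $U$ is generated in degree $k-q$, then $U_{n-q-1}=(0)$ for $n\le k$. For these $n$, formula \eqref{powers} gives $\n A\cap I^n=\n I^{n-1}$. So $\VV$ holds, and (3) follows from Proposition \ref{CandN}.
\end{proof}

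\begin{proof}[Proof of the converse in Theorem \ref{main}]
If $\fa\ne B$, apply Theorem \ref{real} with $s=1$ and $U=\fa$. If $\fa=B$, then $1\le q\le k$ and $B(-q)\cong(X_1B)(-(q-1))$. Apply the theorem to $U=X_1B$, with $q-1$ in place of $q$.
\end{proof}

In particular, every nonzero ideal generated by forms of degree $k$ occurs as $C^{(k)}$ with $\VV$ and $s_k=1$. Theorem \ref{real} also shows that for $k\ge2$ the embeddings in Theorem \ref{all}~(2) are the only restrictions on the $B$-module $C^{(k)}$ when it is generated in degree $k$.

\begin{ex}\label{depthex}
Let $e\ge2$ and $B=\kappa[X,Y,Z_0,\dots,Z_{e-1}]$, so that $d=e+2$. We use the ideal
\[
\fa=\Bigl(X^e,\ Y^e,\ \sum_{i=0}^{e-1}Z_iX^iY^{e-1-i}\Bigr)
\]
of height two, taken from McCullough's family \cite{M}. Setting all $Z_i=0$ shows that $X^{e-1}Y^{e-1}\notin\fa$. Multiplying the third generator by $X^{e-1-i}Y^i$ shows that $Z_iX^{e-1}Y^{e-1}\in\fa$. Hence $\depth B/\fa=0$.

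Theorem \ref{real} with $e=k=2$ and $q=0$ gives an ideal in dimension four which satisfies $Q\cap I^2=QI$ and \eqref{OReq}, with $c=\ell_A(I^3/QI^2)=3$ and $\depth G=0<d-c$. With $k=e+1$ and $q=1$ it gives a maximal ideal in dimension $k+1$ with $\VV$, $s_k=1$, $c=3$ and $\depth G=0$. So the function in Corollary \ref{still} must depend on $k$.
\end{ex}

\begin{ex}
In Corollary \ref{ktwo} one cannot replace $Q\cap I^2$ by $QI$. Let $k\ge4$ and $d=\binom{k-1}{2}$. In the proof of Theorem \ref{real} take $s=1$, $q=0$, and the generators $X_1,\dots,X_d$ together with $0$, to which we assign the degree $k$. Then $s_k=1$ and $\lambda_n=k-n+1$ for $2\le n\le k$. By Theorem \ref{main}~(i), $\ell_A(I^2/QI)=\lambda_2+d$. Thus
\[
\e_1(I)=\lambda_1+\lambda_2+\binom{k-1}{2}+1=\lambda_1+\ell_A(I^2/QI)+1,
\]
which is \eqref{OReq}. But $I^k\not\subseteq Q$, so $r_Q(I)\ge k$.
\end{ex}

\begin{ex}\label{sharp}
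The bound in Theorem \ref{all} is attained for all $k\ge1$ and $s\ge0$. Let $P=\kappa[[a]]$. Put $\epsilon(j)=j$ for $0\le j\le k$ and $\epsilon(j)=2$ for $j>k$. Since $\epsilon(i+j)\le\epsilon(i)+\epsilon(j)$, the module
\[
A=\bigoplus_{j=0}^{k+s}a^{\epsilon(j)}Pw^j\ \subseteq\ P[w]/(w^{k+s+1})
\]
is a subring. It is a one-dimensional Cohen--Macaulay local ring, and $Q=aA$ is a reduction of $I=\m$. Every monomial in $\m$ has $a$-exponent at least one, with equality only for $a$ and $aw$. It follows that for $n\geq 1$ we have $\m^n=\bigoplus_ja^{\epsilon_n(j)}Pw^j$, where
\[
\epsilon_n(j)=\begin{cases}
n&\text{if }j\le n,\\
j&\text{if }n<j\le k,\\
n+1&\text{if }j>\max\{n,k\}.
\end{cases}
\]
For large $n$ this gives $\ell_A(A/\m^n)=\sum_j(n-\epsilon(j))$, so $\e_1(\m)=\binom{k+1}{2}+2s$. It also gives $\lambda_1=k+s$ and $\lambda_n=k-n+1$ for $2\le n\le k$. Hence $s_k=s$.

The element $(aw)^{k+s}$ lies in $\m^{k+s}$ but not in $Q\m^{k+s-1}$, while $\m^{k+s+1}=Q\m^{k+s}$. Therefore $r_Q(\m)=k+s$. Adjoining $d-1$ power series variables to $A$ and to $Q$ changes none of $\e_1(\m)$, the $\lambda_n$ and $r_Q(\m)$. This gives an example in every dimension.
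\end{ex}

\begin{thebibliography}{MOR}

\bibitem[AH]{AH} T. Ananyan and M. Hochster, \textit{Small subalgebras of polynomial rings and Stillman's conjecture}, J. Amer. Math. Soc. \textbf{33} (2020) 291--309.

\bibitem[EV]{EV} J. Elias and G. Valla, \textit{Rigid Hilbert functions}, J. Pure Appl. Algebra \textbf{71} (1991) 19--41.

\bibitem[GNO]{GNO} S. Goto, K. Nishida and K. Ozeki, \textit{The structure of Sally modules of rank one}, Math. Res. Lett. \textbf{15} (2008) 881--892.

\bibitem[GR]{GR} A. Guerrieri and M. E. Rossi, \textit{Hilbert coefficients of Hilbert filtrations}, J. Algebra \textbf{199} (1998) 40--61.

\bibitem[H]{H} C. Huneke, \textit{Hilbert functions and symbolic powers}, Michigan Math. J. \textbf{34} (1987) 293--318.

\bibitem[HM]{HM} S. Huckaba and T. Marley, \textit{Hilbert coefficients and the depths of associated graded rings}, J. London Math. Soc. (2) \textbf{56} (1997) 64--76.

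\bibitem[I]{I} S. Itoh, \textit{Integral closures of ideals generated by regular sequences}, J. Algebra \textbf{117} (1988) 390--401.

\bibitem[K]{K} S. Kumashiro, \textit{Rossi's conjecture and the ubiquity of Sally modules}, preprint (2026), arXiv:2612.34256.

\bibitem[M]{M} J. McCullough, \textit{A family of ideals with few generators in low degree and large projective dimension}, Proc. Amer. Math. Soc. \textbf{139} (2011) 2017--2023.

\bibitem[MOR]{MOR} S. K. Masuti, K. Ozeki and M. E. Rossi, \textit{A filtration of the Sally module and the first normal Hilbert coefficient}, J. Algebra \textbf{571} (2021) 376--401.

\bibitem[N]{N} D. G. Northcott, \textit{A note on the coefficients of the abstract Hilbert function}, J. London Math. Soc. \textbf{35} (1960) 209--214.

\bibitem[O]{O} K. Ozeki, \textit{The first Hilbert coefficient of stretched ideals}, arXiv:2112.02294.

\bibitem[OR]{OR} K. Ozeki and M. E. Rossi, \textit{The structure of the Sally module of integrally closed ideals}, Nagoya Math. J. \textbf{227} (2017) 49--76; arXiv:1510.08292. Numbering refers to the arXiv version.

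\bibitem[P]{P} T. J. Puthenpurakal, \textit{Ratliff--Rush filtration, regularity and depth of higher associated graded modules, Part I}, J. Pure Appl. Algebra \textbf{208} (2007) 159--176.

\bibitem[R]{R} M. E. Rossi, \textit{A bound on the reduction number of a primary ideal}, Proc. Amer. Math. Soc. \textbf{128} (2000) 1325--1332.

\bibitem[RV]{RV} M. E. Rossi and G. Valla, \textit{A conjecture of J. Sally}, Comm. Algebra \textbf{24} (1996) 4249--4261.

\bibitem[V]{V} W. V. Vasconcelos, \textit{Hilbert functions, analytic spread, and Koszul homology}, Contemp. Math. \textbf{159} (1994) 401--422.

\bibitem[VP]{VP} M. Vaz Pinto, \textit{Hilbert functions and Sally modules}, J. Algebra \textbf{192} (1997) 504--523.

\end{thebibliography}

\end{document}
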